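\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Net}{\mathcal{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\nolink}{{\nleftrightarrow}}
\newcommand{\toone}{{\leftarrow}}
\newcommand{\totwo}{{\rightarrow}}
\newcommand{\both}{{\leftrightarrow}}
\newcommand{\Synth}{\textnormal{\textsc{Synthesis}}}
\newcommand{\view}{\mathrm{view}}
\newcommand{\pub}{\mathrm{pub}}
\newcommand{\summ}{\mathrm{sum}}
\newcommand{\obs}{\mathrm{obs}}
\newcommand{\rep}{\mathrm{rep}}
\newcommand{\nxt}{\mathrm{next}}
\newcommand{\init}{\mathit{init}}

\title{Synthesis with Dynamic Links via Block Summaries}
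\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Distributed synthesis asks whether processes that each see only part of the
input can jointly meet a specification.

B\'erard, Bollig, Bouyer, F\"ugger, and Sznajder studied two synchronous
processes that send each other their complete histories over a link whose
direction is chosen by an adversary in every round. They proved that synthesis
is decidable exactly when the adversary cannot drop both messages of a round.
Their proof combines a finite-memory theorem, obtained from automata on
infinitely branching trees, with a reduction to games and a simulation between
network models.

We give a short proof of this characterization. An elementary cut-and-paste
argument, which treats all link directions at once, reduces synthesis to
nonemptiness of one alternating tree automaton. For LTL specifications, the
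resulting procedure takes 3-fold instead of 4-fold exponential time.
\end{abstract}

\section{Introduction}

Since the work of Pnueli and Rosner~\cite{PR90}, it has been known that
synthesis from linear-time temporal logic (LTL) is undecidable for two processes
that do not communicate. For static networks with bounded messages, decidability
is recovered when the processes are ordered by the information they
hold~\cite{PR90,KV01,FS05}. Berwanger \emph{et al.}~\cite{BMB18} allow this
order to change over time, still with a bounded amount of new information per
round.

B\'erard \emph{et al.}~\cite{BBBFS20} removed the bound for two processes. In
their model, a message carries everything its sender knows. In each round, an
adversary selects a link from a fixed set, the \emph{network model}, and both
processes learn which messages this link delivers. Their main theorem states
that synthesis is decidable if and only if every link of the network model
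delivers at least one message. The journal version~\cite{BBBFS22} also considers
restricted sequences of links.

The difficulty is that a process may hear nothing for an arbitrarily long time
and then learn all that it has missed. This information has to be compressed
without violating the liveness requirements of the specification. Two ways of
doing so have been used for two processes.

\medskip\noindent\emph{Positional determinacy.}
In~\cite{BBBFS20}, algorithms are encoded as infinitely branching trees. A Rabin
automaton on these trees, together with positional determinacy, shows that a
single automaton state is all one has to remember at a synchronization. This
yields a game with hierarchical information, which is decidable by~\cite{MW05}.
The argument applies when messages to process~1 are never lost. The general case
is reduced to this one by a transducer that exchanges the two processes and
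inserts dummy rounds.

\medskip\noindent\emph{Ordinal ranks.}
Bollig \emph{et al.}~\cite{BBFGNS26} recently studied the harder model without
acknowledgments. In the decidable cases, they repeatedly prune sets of
histories to a bounded size and then apply Rabin's theorem. Repeated pruning can
create runs that the given algorithm does not have. To keep these runs
accepting, they retain histories of least ordinal rank, following Berwanger
\emph{et al.}~\cite{BMR16}.

\medskip
In this work, we show that the theorem of~\cite{BBBFS20} needs neither
technique. We cut a history into \emph{blocks}, the maximal intervals in which
the link does not change. When a new block starts, both processes know the whole
previous block. They can therefore agree to pretend that it was some other block
with the same effect on an automaton for the specification. \emph{Any} such
block will do: each block is replaced only once, so the replacements form one
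actual input sequence, on which the given algorithm is correct. The resulting
algorithm need not have finite memory, and we do not need it to. It suffices
that a process that hears nothing acts on a sequence of observations from a
finite alphabet, since an ordinary tree automaton can read such a strategy.

For decidability, we cite two textbook facts: LTL translates into deterministic
automata, and nonemptiness of alternating tree automata is decidable. Both tools
are also used in~\cite{BBBFS20}.

Several ingredients are due to others. The idea of revealing an automaton state
whenever the processes synchronize comes from~\cite{BBBFS20}, where blocks of
equal links also occur in an example. Berwanger and Mathew~\cite{BM17} abstract
the part of a play between two moments of common knowledge by its last state and
most significant priority; in their setting, these parts have bounded length.
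Berwanger \emph{et al.}~\cite{BDS25} transfer strategies along a bisimulation to
handle full-information protocols with a single active process. Attaching
strategies to levels of information rather than to processes goes back
to~\cite{BMB18}. Our last step, an alternating automaton that reads the strategy
of the less informed party and guesses the moves of the other, is
standard~\cite{KV01,FS05,CDNV14}. Our contribution is the replacement argument,
which makes both the finite-memory theorem and the transducer unnecessary.

\medskip\noindent\emph{Outline.}
Section~\ref{sec:problem} recalls the model and states the characterization
(Theorem~\ref{thm:main}). Section~\ref{sec:summaries} contains the replacement
argument, and Section~\ref{sec:automata} constructs the tree automaton.
Section~\ref{sec:conclusion} concludes.

\section{The Synthesis Problem}\label{sec:problem}

We use the model of~\cite{BBBFS20}. Each process $p\in\{1,2\}$ has a finite set
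$X_p$ of \emph{inputs} and a finite set $Y_p$ of \emph{outputs}. These sets are
fixed and have at least two elements each. A \emph{network model} is a nonempty
set $\Net\subseteq\{\nolink,\toone,\totwo,\both\}$ of \emph{links}. Process~1
\emph{hears} under $\toone$ and $\both$, and process~2 hears under $\totwo$ and
$\both$. A process that does not hear is \emph{deaf}. Under the \emph{empty
link} $\nolink$, both are deaf.

\subsection{Histories and Views}

Let $\Sigma=X_1\times\Net\times X_2$ be the set of \emph{signals}, and let
$\Omega=Y_1\times Y_2$. A \emph{history} is a word $u\in\Sigma^*$, with one
signal per round. The \emph{view} of process $p$ is given by
$\view_p(\epsilon)=\epsilon$ and
\[
\view_p(u\sigma)=
\begin{cases}
u\sigma & \text{if $p$ hears under the link of $\sigma$,}\\
\view_p(u)\,\sigma|_p & \text{otherwise,}
\end{cases}
\]
where $\sigma|_p$ is $\sigma$ with the input of the other process replaced by a
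fresh symbol $\bot$. In particular, a view shows the links of all rounds.

\subsection{Specifications}

An \emph{execution} is a word in $(\Sigma\times\Omega)^\omega$. Specifications
are LTL formulas over the atoms $(\mathit{in}_p=x)$, $(\mathit{out}_p=y)$, and
$(\mathit{link}=\ell)$, with the usual semantics. We write $L(\varphi)$ for the
set of executions satisfying $\varphi$.

A \emph{deterministic parity automaton} $\A=(Q,\iota,\delta,\chi)$ has a finite
set $Q$ of states, an initial state $\iota$, a transition function
$\delta:Q\times(\Sigma\times\Omega)\to Q$, and \emph{priorities}
$\chi:Q\to\{0,\dots,d\}$. Its language $L(\A)$ consists of the executions on
which the least priority visited infinitely often is even.

\begin{fact}[Vardi--Wolper~\cite{VW94}, Piterman~\cite{Pit07}]\label{fact:dpa}
Given an LTL formula $\varphi$, one can construct in doubly exponential time a
deterministic parity automaton $\A$ with $L(\A)=L(\varphi)$.
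\end{fact}

\subsection{Synthesis Problem}

A \emph{controller} is a map $f:\Sigma^+\to\Omega$, and we write $f_1,f_2$ for
its components. It is a \emph{distributed algorithm} if, for both $p$, the
output $f_p(u)$ depends only on $\view_p(u)$. The execution of $f$ on
$\sigma_0\sigma_1\ldots$ is
\[
\bigl(\sigma_0,f(\sigma_0)\bigr)\,\bigl(\sigma_1,f(\sigma_0\sigma_1)\bigr)\ldots,
\]
and we use the same term for finite histories. A controller \emph{fulfills} a
language $L$ if its execution on every $w\in\Sigma^\omega$ belongs to $L$. The
language is \emph{realizable} if a distributed algorithm fulfills it.

\begin{definition}
The problem $\Synth(\Net)$ asks, given an LTL formula $\varphi$, whether
$L(\varphi)$ is realizable.
\end{definition}

\begin{fact}[Pnueli--Rosner~\cite{PR90}]\label{fact:pr}
Synthesis for two processes without communication, that is,
$\Synth(\{\nolink\})$, is undecidable.
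\end{fact}

We prove the following characterization.

\begin{theorem}[B\'erard \emph{et al.}~\cite{BBBFS20}]\label{thm:main}
Let $\Net$ be a network model. Then $\Synth(\Net)$ is decidable if and only if
$\nolink\notin\Net$.
\end{theorem}

For the ``only if'' direction, we argue as in~\cite{BBBFS20}. Suppose
$\nolink\in\Net$. A formula $\varphi$ is realizable over $\{\nolink\}$ if and
only if $\bigl(\mathsf{G}(\mathit{link}=\nolink)\bigr)\Rightarrow\varphi$ is
realizable over $\Net$. Indeed, an algorithm over $\Net$ can be restricted to
histories with empty links only. Conversely, an algorithm over $\{\nolink\}$ can
be extended by constant outputs once another link occurs, since both processes
see the links. Hence $\Synth(\Net)$ is undecidable by Fact~\ref{fact:pr}.

\section{Summary-Based Algorithms for $\nolink\notin\Net$}\label{sec:summaries}

From now on, let $\Net\subseteq\{\toone,\totwo,\both\}$. This section and the
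next establish the ``if'' direction in the following form.

\begin{theorem}\label{thm:decidable}
If $\nolink\notin\Net$, then $\Synth(\Net)$ is decidable in 3-fold exponential
time.
\end{theorem}

Using Fact~\ref{fact:dpa}, we fix a deterministic parity automaton
$\A=(Q,\iota,\delta,\chi)$ for the specification.

\subsection{Blocks and Summaries}

\paragraph{Blocks.}
A \emph{block} of a finite or infinite word over $\Sigma$ is a maximal nonempty
factor whose signals all have the same link. The \emph{public part} of a signal
omits the input that is not delivered:
\[
\pub(x_1,\toone,x_2)=(\bot,\toone,x_2),\qquad
\pub(x_1,\totwo,x_2)=(x_1,\totwo,\bot),
\]
and $\pub(\sigma)=\sigma$ if the link of $\sigma$ is $\both$. We apply $\pub$ to
words letter by letter.

Let $ub$ be a history with last block $b$, and suppose that $p$ is deaf in $b$.
As $\nolink\notin\Net$, there is only one link under which $p$ is deaf. So
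either $u$ is empty or $p$ hears in its last round. In both cases,
$\view_p(u)=u$, and therefore
\begin{equation}\label{eq:view}
\view_p(ub)=u\,\pub(b).
\end{equation}
This is all that we use about the absence of the empty link.

\paragraph{Summaries.}
A \emph{summary} $(\ell,q,k)$ records the current link, the current state of
$\A$, and the least priority of a state entered during the current block.
Formally, let
\[
S=(\Net\cup\{\bot\})\times Q\times\{0,\dots,d\},\qquad s_0=(\bot,\iota,0).
\]
For $s=(\ell,q,k)\in S$, a signal $\sigma$ with link $\ell'$, and $y\in\Omega$,
let $q'=\delta(q,(\sigma,y))$ and
\[
s\cdot(\sigma,y)=
\begin{cases}
(\ell',q',\min\{k,\chi(q')\}) & \text{if }\ell'=\ell,\\
(\ell',q',\chi(q')) & \text{if }\ell'\neq\ell.
\end{cases}
\]
The summary of a history under a controller $f$ is defined by
$\summ_f(\epsilon)=s_0$ and
$\summ_f(u\sigma)=\summ_f(u)\cdot(\sigma,f(u\sigma))$.

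\paragraph{Observations.}
An \emph{observation} consists of the public part of the current signal and, at
the start of a block, the summary of the preceding history. With $s$ and
$\sigma$ as above, let
\[
o(s,\sigma)=
\begin{cases}
\pub(\sigma) & \text{if }\ell'=\ell,\\
(s,\pub(\sigma)) & \text{if }\ell'\neq\ell.
\end{cases}
\]
Observations range over the \emph{finite} set
$D=\pub(\Sigma)\uplus(S\times\pub(\Sigma))$. We set $\obs_f(\epsilon)=\epsilon$
and $\obs_f(u\sigma)=\obs_f(u)\,o(\summ_f(u),\sigma)$.

Consider a history with blocks $b_1,\dots,b_n,b$, where $n\ge0$, and let
$s_i=\summ_f(b_1\dots b_i)$. In its observation sequence, the letters from
$S\times\pub(\Sigma)$ mark the starts of the blocks, and they carry
$s_0,\dots,s_n$. Thus, for a fixed controller $f$:
\begin{itemize}
\item[(O1)] $b_1\dots b_n$ and $\pub(b)$ determine $\obs_f(b_1\dots b_nb)$;
\item[(O2)] $\obs_f(b_1\dots b_nb)$ determines $s_1\dots s_n$ and $\pub(b)$.
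\end{itemize}

\begin{definition}
A \emph{tree} is a map $t:D^*\to\Omega$, with components $t_1,t_2$. A controller
$f$ \emph{follows} $t$ if $f_p(u)=t_p(\obs_f(u))$ whenever $p$ is deaf in the
last round of $u\in\Sigma^+$. A controller is \emph{summary-based} if it follows
some tree.
\end{definition}

Nothing is required of a process in a round in which it hears. We can now state
the central lemma.

\begin{lemma}\label{lem:summary}
The following are equivalent:
\begin{enumerate}
\item[(1)] Some distributed algorithm fulfills $L(\A)$.
\item[(2)] Some summary-based controller fulfills $L(\A)$.
\end{enumerate}
\end{lemma}

\subsection{Replacing Blocks}

Figure~\ref{fig:replace} shows how we turn a distributed algorithm $f$ into a
summary-based controller $g$.

\begin{figure}[ht]
\centering
\begin{tabular}{l|l|l}
actual history & $g$ answers as $f$ does on & kept when the link changes\\
\hline
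$b_1$ & $b_1$ & $c_1$\\
$b_1\,b_2$ & $c_1\,b_2$ & $c_1\,c_2$\\
$b_1\,b_2\,b_3$ & $c_1\,c_2\,b_3$ & $c_1\,c_2\,c_3$
\end{tabular}
\caption{A finished block $b_i$ is replaced by a block $c_i$ that yields the
same summary. The histories in the last column are prefixes of one
another.}\label{fig:replace}
\end{figure}

\begin{proof}[Proof of Lemma~\ref{lem:summary}]
For (2) $\Rightarrow$ (1), we check that every summary-based controller is a
distributed algorithm. Two histories with the same view for $p$ have the same
links. If $p$ hears in the last round, they are equal. Otherwise, they have the
same observation sequence by \eqref{eq:view} and (O1). In both cases, $p$
produces the same output on them.

For (1) $\Rightarrow$ (2), let $f$ be a distributed algorithm that fulfills
$L(\A)$.

\medskip\noindent\emph{Representatives.}
We define a partial map $\rep$ from $S^*$ to $\Sigma^*$. Let
$\rep(\epsilon)=\epsilon$. Suppose that $v=\rep(s_1\dots s_n)$ is defined, and
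let $s\in S$. If there is a history $vc$ with last block $c$ and
$\summ_f(vc)=s$, pick any one and call it $\rep(s_1\dots s_ns)$. In all other
cases, $\rep$ is undefined. Thus $\rep(s_1\dots s_n)$, when defined, has exactly
$n$ blocks, and its summary under $f$ is $s_n$.

\medskip\noindent\emph{The controller $g$.}
We define $g$ by induction on the number of blocks, maintaining the following
property:
\begin{itemize}
\item[($*$)] If $u$ has blocks $b_1,\dots,b_n$ and $s_i=\summ_g(b_1\dots b_i)$,
then $\rep(s_1\dots s_n)$ is defined.
\end{itemize}
We denote this representative by $\hat u$. Property ($*$) is trivial for $n=0$.
Suppose that $g$ is defined and ($*$) holds on histories with at most $n$
blocks. For a history $ub$ with $n+1$ blocks, the last of which is $b$, put
\begin{equation}\label{eq:g}
g(ub)=f(\hat u\,b).
\end{equation}
We have $\summ_f(\hat u)=s_n=\summ_g(u)$. In particular, $u$ and $\hat u$ end
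with the same link or are both empty, so $b$ is also the last block of
$\hat u\,b$. Equation~\eqref{eq:g} applies to all nonempty prefixes of $b$.
Hence the execution of $g$ on $ub$ and that of $f$ on $\hat u\,b$ have the same
letters along $b$. As they enter $b$ with the same summary, we get
\begin{equation}\label{eq:sum}
\summ_g(ub)=\summ_f(\hat u\,b).
\end{equation}
So $\hat u\,b$ is a candidate for $\rep(s_1\dots s_ns)$, where $s=\summ_g(ub)$.
This representative is therefore defined, which proves ($*$) for $ub$.

\medskip\noindent\emph{$g$ is summary-based.}
Let $p$ be deaf in the last block $b$ of a history $ub$. By (O2), the sequence
$\obs_g(ub)$ determines $\hat u$ and $\pub(b)$. By \eqref{eq:view}, it thus
determines $\view_p(\hat u\,b)$. Since $f$ is a distributed algorithm, it
determines $f_p(\hat u\,b)=g_p(ub)$. We may therefore set
$t_p(\obs_g(ub))=g_p(ub)$ for all such $p$ and $ub$, and choose the remaining
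values of $t$ arbitrarily. Then $g$ follows $t$.

\medskip\noindent\emph{$g$ fulfills $L(\A)$.}
Let $w\in\Sigma^\omega$. We define a word $\hat w\in\Sigma^\omega$ and compare
two runs of $\A$: the run $\rho$ on the execution of $g$ on $w$, and the run
$\hat\rho$ on the execution of $f$ on $\hat w$.

If $w=ub$ for an infinite last block $b$, let $\hat w=\hat u\,b$. By
\eqref{eq:sum}, applied to the nonempty finite prefixes of $b$, the two runs
visit the same states along $b$. So they have a common suffix.

Otherwise, $w$ has infinitely many blocks $b_1,b_2,\ldots$, all finite. Let
$s_i=\summ_g(b_1\dots b_i)$. Each of the histories
$\rep(s_1),\rep(s_1s_2),\ldots$ extends the previous one by one block. Their
limit is a word $\hat w$ with blocks $c_1,c_2,\ldots$ such that
$\summ_f(c_1\dots c_i)=s_i$ for all $i$. Hence the least priority of $\rho$
along $b_i$ and that of $\hat\rho$ along $c_i$ are the same number $k_i$, the
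last component of $s_i$. In both runs, the least priority visited infinitely
often is $\liminf_i k_i$.

As $f$ fulfills $L(\A)$, the run $\hat\rho$ is accepting. In both cases, it
follows that $\rho$ is accepting.
\end{proof}

\begin{remark}
It matters that $\rep$ depends on the whole sequence $s_1\dots s_n$. If it
depended on $s_n$ alone, successive representatives would not have to extend one
another, and there would be no limit $\hat w$. The finite-memory lemma
of~\cite{BBBFS20} asks for dependence on the last state alone, which is why its
proof uses positional determinacy. The next section has no need for this
stronger property.
\end{remark}

\section{From Summary-Based Algorithms to Tree Automata}\label{sec:automata}

\subsection{Alternating Tree Automata}

\begin{definition}
An \emph{alternating parity tree automaton} over trees $t:D^*\to\Omega$ is a
tuple $\T=(R,\init,\Delta,\chi_\T)$. Here, $R$ is a finite set of states,
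$\init\in R$ is the initial state, $\chi_\T:R\to\mathbb{N}$ assigns priorities,
and $\Delta$ maps each pair in $R\times\Omega$ to a positive Boolean combination
of atoms from $D\times R$.
\end{definition}

Acceptance of $t$ is defined by a game between Eve and Adam that starts in
position $(\epsilon,\init)$. In position $(x,r)\in D^*\times R$, the players
descend through the formula $\Delta(r,t(x))$, with Eve choosing disjuncts and
Adam choosing conjuncts. When they reach an atom $(a,r')$, the play continues in
$(xa,r')$. Eve wins if the least priority visited infinitely often is even. The
tree is \emph{accepted} if she has a winning strategy, which may depend on the
whole play so far.

\begin{fact}[Muller--Schupp~\cite{MS95}, Emerson--Jutla~\cite{EJ99}]
\label{fact:ata}
Whether an alternating parity tree automaton accepts some tree is decidable in
time exponential in its size, where the size includes the finite sets of
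directions and labels.
\end{fact}

\subsection{Reduction to Nonemptiness}

\begin{lemma}\label{lem:automaton}
One can construct, in time polynomial in $|Q|$ and $d$, an alternating parity
tree automaton $\T$ that accepts a tree $t$ if and only if some controller that
follows $t$ fulfills $L(\A)$.
\end{lemma}

\begin{proof}
Adam will choose the signals and Eve the outputs, except that the output of a
deaf process is read from the tree. Let $R=\{\init\}\uplus(S\times\Sigma)$. The
state $((\ell,q,k),\sigma)$ has priority $\chi(q)$, and $\init$ has
priority~$0$. For $\sigma\in\Sigma$ and $z\in\Omega$, let $\Omega(\sigma,z)$ be
the set of those $y\in\Omega$ with $y_p=z_p$ if $p$ is deaf under the link of
$\sigma$. With the abbreviation
\[
\nxt(s)=\bigwedge_{\sigma\in\Sigma}\bigl(o(s,\sigma),(s,\sigma)\bigr),
\]
the transitions are
\[
\Delta(\init,z)=\nxt(s_0),\qquad
\Delta\bigl((s,\sigma),z\bigr)=
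\bigvee_{y\in\Omega(\sigma,z)}\nxt\bigl(s\cdot(\sigma,y)\bigr).
\]

In the acceptance game on $t$, Adam picks a signal, Eve picks a pair of outputs,
and so on. A strategy of Eve thus amounts to a controller $f$ all of whose
answers are legal moves. Suppose that Adam has picked the signals $u\sigma$, and
that Eve has answered according to $f$ along $u$. By induction on $|u|$, using
the definitions of $\summ_f$ and $\obs_f$, the current position is
\[
\bigl(\obs_f(u\sigma),\,(\summ_f(u),\sigma)\bigr).
\]
The answer $f(u\sigma)$ is legal there if and only if it lies in
$\Omega\bigl(\sigma,t(\obs_f(u\sigma))\bigr)$. So Eve's strategies correspond
exactly to the controllers that follow $t$.

When Adam picks $w\in\Sigma^\omega$, the priorities of the play, after the first
one, are those of the run of $\A$ on the execution of $f$ on $w$. Hence the
strategy is winning if and only if $f$ fulfills $L(\A)$.
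\end{proof}

By Lemmas~\ref{lem:summary} and~\ref{lem:automaton}, the language $L(\A)$ is
realizable if and only if $\T$ accepts some tree. This is decidable by
Fact~\ref{fact:ata}.

\paragraph{Complexity.}
The automaton $\A$, and hence $\T$, is constructed in time doubly exponential in
$|\varphi|$. The nonemptiness test adds one exponential. This completes the
proofs of Theorems~\ref{thm:decidable} and~\ref{thm:main}. We save one
exponential over~\cite{BBBFS20} because a summary stores a single priority
instead of the set of all states visited since the last synchronization.

The formula was used only to obtain $\A$, so the result holds for all
$\omega$-regular specifications.

\begin{corollary}
Let $\nolink\notin\Net$. Given a deterministic parity automaton $\A$ over
$\Sigma\times\Omega$, one can decide in exponential time whether $L(\A)$ is
realizable.
\end{corollary}

\section{Conclusion}\label{sec:conclusion}

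We reproved that two-process synthesis with dynamic links is decidable exactly
for the network models without the empty link. In these models, every change of
the link makes the past known to both processes. A finished block can then be
exchanged for any other block with the same summary, and what remains is a
standard nonemptiness problem.

The exact complexity for LTL is not settled here. The problem is
2EXPTIME-hard already for a single process (see the discussion
in~\cite{BBBFS20}), which leaves a gap of one exponential. It would also be
interesting to know whether a similar replacement argument can take the place of
ordinal ranks in the model without acknowledgments~\cite{BBFGNS26}.

\end{document}
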